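\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vr}{\varrho}
\newcommand{\br}{\bar\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pt}{\partial_t}
\newcommand{\Ow}{\Omega^w}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The incompressible inviscid limit for a fluid--plate system]
{A short proof of the incompressible inviscid limit for a compressible
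fluid--plate system with slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Mitra and Ne\v{c}asov\'a showed that weak solutions of a compressible
fluid--plate system with Navier slip converge to the strong solution of the
Euler--plate system at low Mach number and high Reynolds number, if the data are
well prepared and the displacement has some additional regularity. We give a
shorter proof, with no change of variables. The limit velocity is extended across
its own plate, and the mismatch between the two normals is placed in the test
function of the plate equation, where it is handled by integration by parts. The
argument works for every adiabatic exponent $\gamma>1$, needs no damping, and
improves the error in the relative energy from $\eps+\nu$ to $\eps^2+\nu$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a three-dimensional compressible fluid bounded by an elastic
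plate. For this system, the paper \cite{LMN} contains an existence theorem for weak
solutions and a theorem on their incompressible inviscid limit. We reprove the
limit theorem \cite[Theorems 1.7 and 4.8]{LMN}, in which the weak solution is
given. The existence theorem is neither reproved nor used.

\subsection{Model description}
Let $\Gamma=\mathbb T^2$ have unit area. We write points as
$x=(y,z)\in\Gamma\times\mathbb R$ and vectors as $a=(a_h,a_3)$. A displacement
$w:[0,T]\times\Gamma\to(-1,\infty)$ defines
\[
\Ow(t)=\{0<z<1+w(t,y)\},\qquad n^w=(-\nabla w,1),\qquad
g|_w(t,y)=g(t,y,1+w(t,y)).
\]
The top of $\Ow(t)$ is $\Gamma^w(t)$, the bottom is $\Gamma_0$, and $n$ is the outer
unit normal. For Mach number $\eps\in(0,1]$ and Reynolds number $1/\nu\ge1$, the
density $\vr$, velocity $u$ and displacement $w$ solve
\begin{equation}\label{eq:FSI}
\begin{aligned}
&\pt\vr+\Div(\vr u)=0,\qquad \pt(\vr u)+\Div(\vr u\otimes u)=\Div\sigma
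 &&\text{in }\Ow(t),\\
&\pt^2w+\Delta^2w-\nu_s\Delta\pt w=-(\sigma|_w\,n^w)\cdot e_3,\qquad
 u|_w\cdot n^w=\pt w &&\text{on }\Gamma,\\
&\big(\mathbb S(\nabla u)n+\alpha(u-\pt w\,e_3)\big)_{\tan}=0
 &&\text{on }\Gamma^w(t),\\
&\big(\mathbb S(\nabla u)n+\alpha_0u\big)_{\tan}=0,\qquad u_3=0
 &&\text{on }\Gamma_0,
\end{aligned}
\end{equation}
with initial values $(\vr_0,u_0,w_0,w_1)$ for $(\vr,u,w,\pt w)$. Here
\[
\sigma=\nu\,\mathbb S(\nabla u)-\eps^{-2}(\vr^\gamma-\br^\gamma)\mathbb I,\qquad
\mathbb S(\nabla u)=\mu(\nabla u+\nabla u^\top)+\lambda\Div u\,\mathbb I .
\]
The constants $\br,\mu>0$, $\gamma>1$, $\lambda\ge-2\mu/3$ and
$\alpha,\alpha_0,\nu_s\ge0$ are fixed. The target is the Euler--plate system
\begin{equation}\label{eq:Euler}
\begin{aligned}
&\br(\pt v+v\cdot\nabla v)+\nabla\Pi=0,\qquad\Div v=0&&\text{in }\Omega^\eta(t),\\
&\pt^2\eta+\Delta^2\eta-\nu_s\Delta\pt\eta=\Pi|_\eta,\qquad
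 v|_\eta\cdot n^\eta=\pt\eta&&\text{on }\Gamma,\\
&v_3=0&&\text{on }\Gamma_0 .
\end{aligned}
\end{equation}
As in \cite[Section 4.2]{LMN}, we fix a solution on $[0,T]$ such that, up to the
boundary,
\begin{equation}\label{eq:strong}
v\in C^1_tC^2_x,\qquad\Pi\in C^1_tC^1_x,\qquad\eta\in C^2_tC^3_y,\qquad
m:=\min(1+\eta)>0 .
\end{equation}
Its initial values are denoted by $v_0,\eta_0,\eta_1$.

\subsection{Literature review}
In a fixed domain, the combined incompressible and inviscid limit of weak
solutions was studied by Masmoudi \cite{Mas}. The relative energy method for such
problems is developed in Feireisl--Jin--Novotn\'y \cite{FJN} and
Feireisl--Novotn\'y \cite{FN}. Weak solutions for a compressible fluid bounded by
a shell go back to Breit--Schwarzacher \cite{BS}, and Kukavica--Tuffaha \cite{KT}
constructed local strong solutions of \eqref{eq:Euler}.

Two solutions of a fluid--plate problem live on different domains, and they are
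usually compared after a change of variables. This is the approach of
Guidoboni--Guidorzi--Padula \cite{GGP}, Schwarzacher--Sroczinski \cite{SS} and
Trifunovi\'c \cite{Tri}. It is also the approach of \cite{LMN}, which contains the
only earlier proof of the limit theorem that we know. Recently,
Bhandari--Ne\v{c}asov\'a--Roy \cite{BNR} treated the same limit for a rigid body,
in a frame attached to the body. Comparisons in Eulerian coordinates are known for
other free boundary problems. The closest to ours is that of Fischer--Hensel
\cite{FH} for two-phase flow, where the strong velocity is also corrected by a
small solenoidal field.

\subsection{Main result}
The pressure potential and the energy are
\begin{gather*}
P(\vr)=\frac{\vr^\gamma-\br^\gamma-\gamma\br^{\gamma-1}(\vr-\br)}{\gamma-1},\\
E(t)=\int_{\Ow}\Big(\frac12\vr|u|^2+\frac{P(\vr)}{\eps^2}\Big)
+\frac12\int_\Gamma\big(|\pt w|^2+|\Delta w|^2\big).
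\end{gather*}
To state the result, let $\Psi(t,\cdot):\Ow(t)\to\Omega^\eta(t)$ be any measurable
map with $|\Psi(t,x)-x|\le\|(w-\eta)(t)\|_{L^\infty}$. The vertical dilation and
the map used in \cite{LMN} both qualify. Set
\[
\cH(t)=\int_{\Ow}\Big(\vr|u-v\circ\Psi|^2+\frac{P(\vr)}{\eps^2}\Big)
+\|\pt w-\pt\eta\|_{L^2}^2+\|w-\eta\|_{H^2}^2 .
\]

\begin{theorem}[Incompressible inviscid limit]\label{thm:main}
Let $(\vr,u,w)$ be a weak solution of \eqref{eq:FSI} on $[0,T]$ in the sense of
Definition~\ref{def:weak}. Assume that, for some $p>4$,
\begin{equation}\label{eq:hyp}
E(0)+\|w_0\|_{L^2}+\|\nabla w\|_{L^2(0,T;W^{1,p})}
+\|\pt\nabla w\|_{L^2(0,T;L^p)}\le M .
\end{equation}
Then
\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\cH(t)\le C\big(\eps^2+\nu+\cH(0)\big),
\end{equation}
where $C$ depends only on $M,p,T$, the fixed constants and $(v,\Pi,\eta)$. In
particular, if $\vr_0=\br+\eps\vr_0^{(1)}$ with $|\vr_0^{(1)}|\le M$, and
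$\beta=\min\{\gamma,2\}$, then
\begin{multline}\label{eq:main2}
\sup_{0\le t\le T}\Big(\int_{\Ow}\vr|u-v\circ\Psi|^2
+\Big\|\frac{\vr-\br}{\eps}\Big\|_{L^\beta}^2
+\|\pt w-\pt\eta\|_{L^2}^2+\|w-\eta\|_{H^2}^2\Big)\\
\le C\Big(\eps^2+\nu+\|u_0-v_0\circ\Psi(0)\|_{L^2}^2+\|\vr_0^{(1)}\|_{L^2}^2
+\|w_1-\eta_1\|_{L^2}^2+\|w_0-\eta_0\|_{H^2}^2\Big).
\end{multline}
\end{theorem}

\begin{remark}
The bound on $\nabla w$ in \eqref{eq:hyp} is the additional regularity assumed in
\cite[Theorem 4.8]{LMN}. The well-prepared data of that theorem satisfy the other
bounds and make the right-hand side of \eqref{eq:main2} tend to zero. Its
restrictions $\gamma>3/2$, $\nu_s>0$ and $p>2\gamma/(\gamma-1)$ are not needed.
\end{remark}

\begin{remark}
We depart from the printed statement in \cite{LMN} at three points.
\begin{enumerate}
\item The proof there estimates the relative energy, as \eqref{eq:main} does, but
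the displayed conclusion has $\int|(\vr-\br)/\eps|^\gamma$ as its density term.
For $\gamma=2$ this is our term. For $\gamma<2$ the printed form fails at $t=0$:
perturbing the rest state by a small constant $\vr_0^{(1)}=a>0$, with
$\eps=\nu=a^2$, would give $a^\gamma\le Ca^2$. For $\gamma>2$ the relative energy
controls this integral only with the weight $\eps^{\gamma-2}$, and we claim no
more.
\item We use $\|w-\eta\|_{H^2}$ on both sides. In \cite{LMN} the seminorm
$\|\Delta(w-\eta)\|_{L^2}$ is treated as a norm, although it does not see a
difference of volumes. If $w_0$ and $\eta_0$ have the same mean, the two
measures of the initial error are equivalent.
\item The proof in \cite{LMN} uses more test functions than its definition of
weak solution lists, and so does ours. We fix the class in
Definition~\ref{def:weak}; see Remark~\ref{rem:test} and Appendix~\ref{app}.
\end{enumerate}
\end{remark}

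\subsection{Technical discussion}
Write $\zeta=w-\eta$. The relative energy method needs a solenoidal field $U$ close
to $v$ and a plate velocity $\psi$ close to $\pt\eta$, coupled by
$U|_w\cdot n^w=\psi$. In \cite{LMN} one takes $\psi=\pt\eta$, and $U$ is a Piola
transform of $v$. This field contains $\nabla\zeta$. One must then estimate the map
between the domains, derive the transformed Euler system, and control a forcing
that contains $\nabla^2\zeta$ and $\pt\nabla\zeta$. Moreover, the convective term
is estimated there by $\|\nabla U\|_{L^\infty}$, which involves
$\|\nabla^2w\|_{L^\infty}$ and is not controlled by \eqref{eq:hyp}.

We put $\nabla\zeta$ into the other test function. The field $U$ is an extension
of $v$ plus an explicit corrector of size $O(\zeta)$, and
\[
\psi=\pt\eta-B\cdot\nabla\zeta-\kappa(t),\qquad B=U_h|_w ,
\]
with $\kappa=O(\zeta)$ constant in space. Now $U$ is uniformly Lipschitz, and the
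fluid is treated as in a fixed domain. The plate contributes two new top-order
terms,
\[
\int_\Gamma\xi\,B\cdot\nabla\xi\qquad\text{and}\qquad
\int_\Gamma\Delta\zeta\;B\cdot\nabla\Delta\zeta,\qquad\text{where }\xi=\pt w-\psi .
\]
Each disappears after one integration by parts, as in the classical energy
estimate for a transport equation. The reflection used for the extension is due to
Hestenes \cite{Hes}, and the corrector is a solenoidal lifting of the kind used in
\cite{CDEG}. The relative energy computation and the treatment of $\nabla\Pi$
follow the scheme of \cite{FJN,FN,LMN}, and are carried out in full below.

\subsection{Outline}
Section~\ref{sec:pre} defines weak solutions and lists the uniform bounds.
Section~\ref{sec:limit} proves Theorem~\ref{thm:main}. Appendix~\ref{app}, which
the proof does not use, compares two classes of test functions.

\section{Preliminaries}\label{sec:pre}

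\subsection{Function spaces and a commutator}
We write $\|\cdot\|_q$ for the $L^q$ norm on $\Gamma$ or $\Ow(t)$, and $L^r_tX$ for
$L^r(0,T;X)$. Let $S=\Gamma\times[0,L]$ be a slab containing all the fluid domains,
and set
\[
\cY=L^2_tW^{1,p}(\Gamma)\cap H^1_tL^p(\Gamma),\qquad
\cZ=C_tC^1(S)\cap H^1_tC(S).
\]
Functions of $(t,y)$ are regarded as constant in $z$. Smooth functions are dense in
$\cZ$, and multiplication by an element of $\cZ$ that is independent of $z$ is
bounded on $\cY$. The trace theorem of real interpolation and the Besov embedding
\cite[Sections 1.8 and 4.6]{Triebel} give, since $p>4$,
\begin{equation}\label{eq:emb}
\cY\hookrightarrow C([0,T];B^{1/2}_{p,2}(\Gamma))\hookrightarrow
C([0,T]\times\Gamma).
\end{equation}
We consider only displacements with $\pt w\in L^\infty_tL^2$ and $\nabla w\in\cY$,
as in \eqref{eq:hyp}. For these $w\in\cZ$, and $g\mapsto g|_w$ is bounded on $\cZ$.

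For $B\in W^{2,p}(\Gamma;\mathbb R^2)$ and $g\in H^2(\Gamma)$ define
\[
Q_B(g)=\int_\Gamma\Delta g\,\Big(\Delta B\cdot\nabla g+2\nabla B:\nabla^2g
-\frac12\Div B\,\Delta g\Big).
\]
The product rule and one integration by parts give the first of the relations
\begin{equation}\label{eq:Q}
\int_\Gamma\Delta g\,\Delta(B\cdot\nabla g)=Q_B(g)\quad(g\in H^3),\qquad
|Q_B(g)|\le C\|B\|_{W^{2,p}}\|g\|_{H^2}^2\quad(g\in H^2).
\end{equation}
The second follows from $W^{1,p}\subset L^\infty$ and $H^1\subset L^{2p/(p-2)}$.

\subsection{Weak solutions}
To a field $\vp$ on $S$ we attach the plate test function given by the coupling
condition,
\[
\psi=\vp|_w\cdot n^w=c-B\cdot\nabla w,\qquad(B,c)=\vp|_w .
\]
In view of \eqref{eq:Q}, the bending term $\int_\Gamma\Delta w\,\Delta\psi$ is
written as
\begin{equation}\label{eq:bend}
\langle\Delta w,\Delta\psi\rangle:=\int_\Gamma\Delta w\,\Delta c-Q_B(w).
\end{equation}
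Viscosity and friction are collected in the symmetric nonnegative form
\[
\cD(u,\vp)=\int_{\Ow}\mathbb S(\nabla u):\nabla\vp
+\alpha\int_{\Gamma^w}(u-\pt w\,e_3)_{\tan}\cdot(\vp-\psi e_3)_{\tan}
+\alpha_0\int_{\Gamma_0}u_h\cdot\vp_h ,
\]
in which each field is paired with its own normal flux.

\begin{definition}\label{def:weak}
Let $0\le\vr\in L^\infty_tL^\gamma$, $\vr|u|^2\in L^\infty_tL^1$,
$u\in L^2_tW^{1,q}$ for $q<2$, and $w\in L^\infty_tH^2\cap W^{1,\infty}_tL^2$, with
$u|_w\cdot n^w=\pt w$. We call $(\vr,u,w)$ a \emph{weak solution} if, for every
$\tau\in[0,T]$, every smooth $\phi$ and every smooth $\vp$ with $\vp_3=0$ on
$\Gamma_0$,
\begin{gather}
\Big[\int_{\Ow}\vr\phi\Big]_0^\tau
=\int_0^\tau\!\!\int_{\Ow}\vr(\pt\phi+u\cdot\nabla\phi),\label{eq:mass}\\
\begin{aligned}
\Big[\int_{\Ow}\vr u\cdot\vp+\int_\Gamma\pt w\,\psi\Big]_0^\tau
={}&\int_0^\tau\!\!\int_{\Ow}\Big(\vr u\cdot(\pt\vp+u\cdot\nabla\vp)
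+\frac{\vr^\gamma-\br^\gamma}{\eps^2}\Div\vp\Big)\\
&+\int_0^\tau\!\!\int_\Gamma\big(\pt w\,\pt\psi-\nu_s\nabla\pt w\cdot\nabla\psi\big)\\
&-\int_0^\tau\big(\langle\Delta w,\Delta\psi\rangle+\nu\cD(u,\vp)\big),
\end{aligned}\label{eq:mom}\\
E(\tau)+\int_0^\tau\big(\nu\cD(u,u)+\nu_s\|\nabla\pt w\|_2^2\big)\le E(0).
\label{eq:energy}
\end{gather}
\end{definition}

\begin{remark}\label{rem:test}
These are the scaled relations used in \cite[Section 4 and Appendix A]{LMN}.
Definition 3.2 there lists only pairs in which $\psi$ is smooth as well as $\vp$.
For rough $w$ such pairs are too few to express the slip condition. For example,
let $w=w(y_1)$ be smooth on no interval. Wherever $\vp_1|_w\ne0$, the coupling
condition is an ordinary differential equation for $w$ with smooth coefficients.
Hence $\vp_1|_w\equiv0$.

One member of the pair must therefore be allowed to inherit the regularity of
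$\nabla w$. We let it be $\psi$, as is done in \cite[Proposition 4.3]{LMN}. In
\cite[Section 4.6]{LMN} it is $\vp$. Appendix~\ref{app} shows that the latter
convention implies ours under either of two conditions that give its convective
term a meaning.
\end{remark}

\begin{lemma}\label{lem:test}
Identity \eqref{eq:mass} holds for $\phi\in\cZ$. Identity \eqref{eq:mom} holds for
$\vp\in\cZ$ with $\vp_3=0$ on $\Gamma_0$ and $\vp|_w\in L^2_tW^{2,p}$. It suffices
that these conditions hold on $[0,\tau]$.
\end{lemma}

\begin{proof}
The first claim follows by density. Every term of \eqref{eq:mom} passes to the
limit when $\vp$ converges in $\cZ$ and $\vp|_w$ converges in $L^2_tW^{2,p}$,
because $\psi$ then converges in $\cY$ and \eqref{eq:Q} applies. To approximate
$\vp$ in this sense, take smooth $\vp_j\to\vp$ in $\cZ$ whose third component
vanishes on $\Gamma_0$. The errors $r_j=(\vp-\vp_j)|_w$ lie in $L^2_tW^{2,p}$ and
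tend to zero in $\cZ$. Choose smooth $\tilde r_j(t,y)$ with $\tilde r_j-r_j\to0$ in
both spaces. Then use $\vp_j+\chi(z)\tilde r_j$, where $\chi$ is smooth,
$\chi(0)=0$ and $\chi=1$ for $z\ge\min(1+w)$.
\end{proof}

\subsection{Uniform bounds}
From now on \eqref{eq:hyp} holds, and $C$ depends only on the quantities named in
Theorem~\ref{thm:main}. By \eqref{eq:energy}, \eqref{eq:hyp} and \eqref{eq:emb},
\begin{equation}\label{eq:unif}
E+\|w\|_{H^2}+\|w\|_{C^1}\le C,\qquad\int_0^Tk^2\le C,\quad\text{where }
k(t)=1+\|\pt w\|_\infty+\|\nabla^2w\|_p .
\end{equation}
Put $s=\vr/\br-1$. The potential $P(\vr)$ is comparable to $s^2$ for $|s|\le1$ and
to $s^\gamma$ for $s\ge1$. Since $\int P(\vr)\le M$ and $2/\beta\ge1$, this gives
\begin{equation}\label{eq:dens}
\vr\le2\br+CP(\vr),\qquad
\|s\|_1^2\le C\|s\|_\beta^2\le C\int_{\Ow}P(\vr).
\end{equation}
In particular, the mass and $\cH$ are bounded by $C$.

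\section{Relative energy and the singular limit}\label{sec:limit}

Recall that $\zeta=w-\eta$. We work on an interval $[0,T_*]\subset[0,T]$ on which
$\|\zeta\|_\infty\le m/2$, so that $1+w\ge m/2$. No constant depends on $T_*$.

\subsection{Construction of the test functions}
Extend $v_h$ and $\Pi$ above the plate $\Gamma^\eta$ by the reflection
\[
g(1+\eta+r):=6g(1+\eta-r)-8g(1+\eta-2r)+3g(1+\eta-3r),\qquad0<r<m/3,
\]
at fixed $(t,y)$, followed by a cutoff in $r$. The reflection matches two
derivatives in $r$, so it preserves the class $C_tC^2_x\cap C^1_tC^1_x$. Both
functions belong to this class; for $\Pi$, use the Euler equation. Call the
extensions $V_h$ and $\Pi$, and set
\[
V_3=-\int_0^z\Div_yV_h .
\]
Then $V=(V_h,V_3)$ is solenoidal and equals $v$ in $\Omega^\eta$. Both $V$ and
$\partial_zV$ are $C^1$ in $(t,x)$.

Let $A=V\cdot n^\eta$, so that $A|_\eta=\pt\eta$. We correct the value of $A$ on the
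other plate. Fix a smooth $\chi(z)$ with $\chi(0)=0$ and $\chi=1$ for $z\ge m/2$,
and define
\begin{gather*}
F=A|_\eta-A|_w,\qquad\kappa=\int_\Gamma F,\qquad f=F-\kappa,\\
W=\big(-\chi'(z)\nabla\Delta^{-1}f,\ \chi(z)f\big),\qquad U=V+W .
\end{gather*}
Clearly $\Div U=0$, $U_3=0$ on $\Gamma_0$, and $W|_w=fe_3$. Hence
\begin{equation}\label{eq:trace}
U|_w=(B,c),\qquad B=V_h|_w,\qquad c=\pt\eta+B\cdot\nabla\eta-\kappa ,
\end{equation}
and the plate test function attached to $U$ is
\begin{equation}\label{eq:psi}
\psi=\pt\eta+\theta,\qquad\theta=-B\cdot\nabla\zeta-\kappa .
\end{equation}

\begin{lemma}\label{lem:U}
The field $U$ is admissible in Lemma~\ref{lem:test}. With
$R=\pt U+U\cdot\nabla U+\nabla\Pi/\br$, we have
\begin{gather}
\|U\|_{C^1}+\|B\|_{C^1}\le C,\qquad\|B\|_{W^{2,p}}+\|\pt B\|_\infty\le Ck,
\label{eq:U1}\\
\|U-v\circ\Psi\|_\infty+\|\theta\|_{H^1}\le C\|\zeta\|_{H^2},\label{eq:U2}\\
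|\kappa'|+\|R\|_q\le C\big(\|\zeta\|_{W^{1,q}}+\|\pt\zeta\|_q\big),\qquad
q=2,\infty .\label{eq:U3}
\end{gather}
\end{lemma}

\begin{proof}
We have $F=-\int_0^\zeta(\partial_zA)(t,y,1+\eta+r)\,dr$, and $\partial_zA$ is
$C^1$. Thus $F\in\cZ$ and
\[
|F|\le C|\zeta|,\qquad|\nabla F|\le C(|\zeta|+|\nabla\zeta|),\qquad
|\pt F|\le C(|\zeta|+|\pt\zeta|).
\]
This bounds $\kappa$ and $\kappa'$. The operator $\nabla\Delta^{-1}$ is convolution
with an integrable kernel on $\Gamma$. So $W\in\cZ$ and, for $q=2,\infty$,
\[
\|W\|_q\le C\|\zeta\|_q,\qquad\|\nabla W\|_q\le C\|\zeta\|_{W^{1,q}},\qquad
\|\pt W\|_q\le C\big(\|\zeta\|_q+\|\pt\zeta\|_q\big).
\]
Together with the chain rule for $B$ and \eqref{eq:unif}, this proves
\eqref{eq:U1}. Admissibility then follows from \eqref{eq:trace}. Estimate
\eqref{eq:U2} follows from \eqref{eq:psi} and from $v\circ\Psi=V\circ\Psi$, since
$V$ is Lipschitz and $H^2(\Gamma)\subset L^\infty$. Finally,
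\[
R=\big(\pt V+V\cdot\nabla V+\nabla\Pi/\br\big)+\pt W+U\cdot\nabla W+W\cdot\nabla V .
\]
The bracket vanishes in $\Omega^\eta$ and has a bounded $z$-derivative, so it is at
most $C|\zeta|$ in $\Ow$. This gives \eqref{eq:U3}.
\end{proof}

\subsection{Relative energy inequality}
Let $\xi=\pt w-\psi$, so that $\pt\zeta=\xi+\theta$, and define
\[
\cE=\int_{\Ow}\Big(\frac12\vr|u-U|^2+\frac{P(\vr)}{\eps^2}\Big)
+\frac12\int_\Gamma\big(\xi^2+|\Delta\zeta|^2+\zeta^2\big).
\]
By \eqref{eq:U2} and the bound on the mass,
\begin{equation}\label{eq:equiv}
C^{-1}\cH\le\cE\le C\cH .
\end{equation}

\begin{proposition}\label{prop:REI}
For $\tau\in[0,T_*]$,
\[
\Big[\cE-\int_{\Ow}s\Pi\Big]_0^\tau\le\int_0^\tau(\cR_f+\cR_s),
\]
where
\begin{align*}
\cR_f&=-\int_{\Ow}\vr(u-U)\cdot\big((u-U)\cdot\nabla U+R\big)
-\int_{\Ow}s(\pt\Pi+U\cdot\nabla\Pi)+\frac\nu4\cD(U,U),\\
\cR_s&=\int_\Gamma\Big(\xi\,(\Pi|_w-\Pi|_\eta)+\zeta\,\pt\zeta
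+\frac{\nu_s}4|\nabla\theta|^2-\xi\,\pt\theta\Big)-Q_B(\zeta).
\end{align*}
\end{proposition}

\begin{proof}
The plate equation in \eqref{eq:Euler} shows that $\Delta^2\eta$ is bounded. We
first note that
\begin{equation}\label{eq:bend2}
\langle\Delta w,\Delta\psi\rangle
=\int_\Gamma\big(\psi\,\Delta^2\eta+\Delta\zeta\,\Delta\pt\eta\big)-Q_B(\zeta).
\end{equation}
Indeed, fix $t$ and keep $B,c$ as in \eqref{eq:trace}. Replace $w$ by a smooth $g$,
and $\psi$ by $c-B\cdot\nabla g=\pt\eta-B\cdot\nabla(g-\eta)-\kappa$. The identity
then follows from \eqref{eq:Q} on writing $\Delta g=\Delta\eta+\Delta(g-\eta)$. Now
let $g\to w$ in $H^2$.

Subtract \eqref{eq:mom} with $\vp=U$ from \eqref{eq:energy}. Add \eqref{eq:mass}
with $\phi=\frac12|U|^2$, and add the identity
\[
\Big[\int_\Gamma\Big(\frac{\psi^2+\zeta^2+|\Delta\eta|^2}2
-\Delta w\,\Delta\eta\Big)\Big]_0^\tau
=\int_0^\tau\!\!\int_\Gamma\big(\psi\,\pt\psi+\zeta\,\pt\zeta
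-\pt w\,\Delta^2\eta-\Delta\zeta\,\Delta\pt\eta\big).
\]
Since $\Div U=0$, the pressure $\vr^\gamma$ does not appear. Using
\eqref{eq:bend2}, we obtain
\begin{align*}
[\cE]_0^\tau\le\int_0^\tau\Big\{&-\int_{\Ow}\vr(u-U)\cdot(\pt U+u\cdot\nabla U)
-\nu\cD(u,u-U)\\
&+\int_\Gamma\big(\zeta\,\pt\zeta-\xi(\pt\psi+\Delta^2\eta)
-\nu_s\nabla\pt w\cdot\nabla\xi\big)-Q_B(\zeta)\Big\}.
\end{align*}
Here we insert
\[
\pt U+u\cdot\nabla U=(u-U)\cdot\nabla U+R-\nabla\Pi/\br,\qquad
\pt\psi+\Delta^2\eta=\pt\theta+\Pi|_\eta+\nu_s\Delta\pt\eta .
\]
The two terms with $\nu_s$ add up to
$-\nu_s\int_\Gamma\nabla(\xi+\theta)\cdot\nabla\xi
\le\frac{\nu_s}4\|\nabla\theta\|_2^2$. In the same way,
$-\cD(u,u-U)\le\frac14\cD(U,U)$.

It remains to rewrite the term with $\nabla\Pi$. Differentiating an integral over
$0<z<1+w$, and using the divergence theorem, we have
\[
\frac d{dt}\int_{\Ow}\Pi=\int_{\Ow}\pt\Pi+\int_\Gamma\Pi|_w\,\pt w,\qquad
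\int_{\Ow}U\cdot\nabla\Pi=\int_\Gamma\Pi|_w\,\psi .
\]
Combined with \eqref{eq:mass} for $\phi=\Pi/\br$, these give
\[
\int_0^\tau\!\!\int_{\Ow}\frac\vr\br(u-U)\cdot\nabla\Pi
=\Big[\int_{\Ow}s\Pi\Big]_0^\tau
+\int_0^\tau\Big(\int_\Gamma\xi\,\Pi|_w
-\int_{\Ow}s(\pt\Pi+U\cdot\nabla\Pi)\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:U2}, \eqref{eq:equiv} and \eqref{eq:dens},
\[
\|\zeta\|_{H^2}+\|\pt\zeta\|_2+\|\theta\|_{H^1}\le C\cE^{1/2},\qquad
\|s\|_1\le C\eps\cE^{1/2}.
\]

\emph{The fluid terms.} By \eqref{eq:U3}, $\|R\|_2^2\le C\cE$ and
$\|R\|_\infty\le Ck$. Hence \eqref{eq:dens} gives
\[
\int_{\Ow}\vr|R|^2\le2\br\|R\|_2^2+C\|R\|_\infty^2\int_{\Ow}P(\vr)\le Ck^2\cE .
\]
Since $U$ and $w$ are bounded in $C^1$, we have $\cD(U,U)\le C$. Therefore
\[
\cR_f\le C(k\cE+\eps^2+\nu).
\]

\emph{The plate terms.} The first three terms of $\cR_s$ are at most $C\cE$,
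because $\big|\Pi|_w-\Pi|_\eta\big|\le C|\zeta|$. By \eqref{eq:Q} and
\eqref{eq:U1}, $|Q_B(\zeta)|\le Ck\cE$. For the remaining term, differentiate
\eqref{eq:psi}, use $\pt\zeta=\xi+\theta$, and integrate by parts:
\[
-\int_\Gamma\xi\,\pt\theta
=\int_\Gamma\xi\,\big(\pt B\cdot\nabla\zeta+B\cdot\nabla\theta+\kappa'\big)
-\frac12\int_\Gamma\Div B\;\xi^2\le Ck\cE .
\]
Thus $\cR_s\le Ck\cE$.

\emph{Conclusion.} We have $|\int_{\Ow}s\Pi|\le\frac12\cE+C\eps^2$. With
$\delta=\eps^2+\nu+\cH(0)$, Proposition~\ref{prop:REI} therefore yields
\[
\cE(\tau)\le C\delta+C\int_0^\tau k\,\cE .
\]
Gronwall's lemma, \eqref{eq:unif} and \eqref{eq:equiv} give $\cH\le C\delta$ on
$[0,T_*]$.

Suppose that $\delta$ is below a small constant $\delta_0$. Then
$\|\zeta(0)\|_\infty<m/2$, and we take the largest $T_*\le T$ such that
$\|\zeta\|_\infty\le m/2$ on $[0,T_*]$. The estimate just proved gives
$\|\zeta(T_*)\|_\infty\le C\delta^{1/2}<m/2$, so $T_*=T$ by continuity. If
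$\delta\ge\delta_0$, then \eqref{eq:main} follows from $\cH\le C$. This proves
\eqref{eq:main} in all cases. Finally, \eqref{eq:main2} follows from
\eqref{eq:dens} and the bounds $\vr_0\le C$ and
$P(\vr_0)\le C\eps^2|\vr_0^{(1)}|^2$.\qed

\appendix
\section{Smooth plate test functions and rough fluid test functions}\label{app}

In \cite[Section 4.6]{LMN} the momentum equation is tested with a regular $\psi$
and a solenoidal field in
\[
\mathcal X=L^2_tW^{1,p}(S)\cap H^1_tL^p(S),\qquad p>\frac{2\gamma}{\gamma-1}.
\]
The convective integral need not converge for such fields. It does under condition
(a) below. Under (b), the Piola field has its gradient in $L^1_tL^\infty$, which is
the bound used in \cite[Section 4.6.2]{LMN}.

\begin{proposition}
Let $(\vr,u,w)$ have the regularity in Definition~\ref{def:weak} and satisfy
\eqref{eq:energy}, with $\nabla w\in\cY$ and $p>\max\{4,2\gamma/(\gamma-1)\}$.
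Suppose that \eqref{eq:mom} holds, with the ordinary integral
$\int_\Gamma\Delta w\,\Delta\psi$, whenever
\begin{itemize}
\item $\vp\in\mathcal X$ has bounded divergence and $\vp_3=0$ on $\Gamma_0$,
\item $\psi=\vp|_w\cdot n^w\in H^1_tH^2$ and $\vr|u|^2|\nabla\vp|$ is integrable.
\end{itemize}
Assume also that \textup{(a)} $\vr|u|^2\in L^2_tL^{p/(p-1)}$ or \textup{(b)}
$\nabla^2w\in L^1_tL^\infty$, with no uniformity in $\eps,\nu$. Then
\eqref{eq:mom} holds in the sense of Definition~\ref{def:weak}.
\end{proposition}

\begin{proof}
Let $\vp$ be smooth with $\vp_3=0$ on $\Gamma_0$, and write
$\psi=c-B\cdot\nabla w$ as before. Take even mollifiers $J_j$ in $y$, and $\chi$ as
in the proof of Lemma~\ref{lem:test}. Set
\[
\psi_j=J_j(c-B\cdot\nabla J_jw),\qquad\vp_j=\vp+\chi(z)(\psi_j-\psi)e_3 .
\]
Then $\vp_j|_w\cdot n^w=\psi_j\in H^1_tH^2$. Also $\psi_j\to\psi$ in $\cY$, and
hence uniformly. So $\vp_j\to\vp$ in $\mathcal X$ and $\Div\vp_j\to\Div\vp$
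uniformly. By \eqref{eq:Q} and dominated convergence,
\[
\int_\Gamma\Delta w\,\Delta\psi_j=\int_\Gamma\Delta J_jw\,\Delta c-Q_B(J_jw)
\longrightarrow\langle\Delta w,\Delta\psi\rangle\quad\text{in }L^1(0,T).
\]
Under (a), the convective terms are integrable and converge by H\"older's
inequality. Under (b), we have
$|\nabla\vp_j|\le C(1+\|\nabla^2w(t)\|_\infty)$, and dominated convergence applies
along a subsequence. The friction terms do not depend on $j$. All other terms
converge because $\vr u\in L^\infty_tL^{2\gamma/(\gamma+1)}$,
$\vr^\gamma\in L^\infty_tL^1$, $\nabla u\in L^2_tL^{p/(p-1)}$ and
$\pt w\in L^2_tH^1$.
\end{proof}

\end{document}
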